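\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{openquestion}{Open Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Lww}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\Sin}{\Sigma^{\mathtt{in}}}
\newcommand{\Pin}{\Pi^{\mathtt{in}}}
\newcommand{\bfS}{\mathbf{\Sigma}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\scs}{SS}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\wfp}{wfp}
\DeclareMathOperator{\wfc}{wfc}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}
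\DeclareMathOperator{\spl}{split}
\DeclareMathOperator{\stab}{stab}

\title{Scott Spectra without Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Scott spectrum of a sentence of $\Lww$ records which ordinals occur as Scott ranks of its countable models. Harrison-Trainor classified Scott spectra assuming projective determinacy. He asked for a classification in ZFC, and for a classification of the spectra of computable sentences. We give both. An unbounded set $S$ of nonzero countable ordinals is a Scott spectrum if and only if it is a $\bfS^1_1$ class and there are a real $z$ and a $\Sigma_3$ sentence $\varphi$ of set theory such that, for every countable $z$-admissible $\alpha$, the set $S$ contains $\alpha+1$ when $L_\alpha[z]\models\varphi$ and contains $\alpha$ otherwise.

It follows in ZFC that the spectrum of any pseudo-elementary class is the spectrum of a $\Pin_2$ sentence. We also determine which ordinals are suprema of spectra of computable sentences. Finally, we show that Harrison-Trainor's classification holds if and only if every real has a sharp. In particular, it fails in $L$.
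\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Scott \cite{Scott}, each countable structure $\mc A$ is, up to isomorphism, the only countable model of some sentence of $\Lww$. Following Montalb\'an \cite{MonSR}, the \emph{Scott rank} $\SR(\mc A)$ is the least $\alpha\geq 1$ for which this sentence can be taken to be $\Pin_{\alpha+1}$. We study the sets of ranks that arise as $\mc A$ ranges over the models of a fixed sentence.

\begin{definition}
The \emph{Scott spectrum} of a class $\mc K$ of countable structures is $\scs(\mc K)=\{\SR(\mc A):\mc A\in\mc K\}$. For a sentence $T$ of $\Lww$, we write $\scs(T)$ for the spectrum of the class of its countable models. A \emph{Scott spectrum}, without qualification, is a set of the form $\scs(T)$.
\end{definition}

The notion appears in work of Makkai \cite{Makkai}, and the problem of classifying Scott spectra was taken up by Harrison-Trainor \cite{HT}. To state his answer, call $S\subseteq\omega_1\setminus\{0\}$ a \emph{$\Sigma^1_1(z)$ class of ordinals} if it is the set of order types of the well-orders in some $\Sigma^1_1(z)$ set of linear orders on subsets of $\omega$. Call it a \emph{$\bfS^1_1$ class} if this holds for some real $z\subseteq\omega$. For a linear order $\Lambda$, let $\wfp(\Lambda)$ be the order type of its longest well-ordered initial segment. Let $\wfc(\Lambda)$ be $\wfp(\Lambda)$ if $\Lambda$ is well-ordered and $\wfp(\Lambda)+1$ if it is not. Assuming projective determinacy (PD), Harrison-Trainor proved the following two statements.
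\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A set $S$ is a Scott spectrum if and only if it is a $\bfS^1_1$ class and either $S$ is bounded below $\omega_1$ or one of $S$ and $\{\alpha:\alpha+1\in S\}$ is stationary.
\item\label{H2} A set is a Scott spectrum if and only if it is $\wfp(\mc C)$, $\wfc(\mc C)$, or $\wfp(\mc C)\cup\wfc(\mc C)$ for some $\bfS^1_1$ set $\mc C$ of linear orders with least elements.
\end{enumerate}
See also the survey \cite{HTsurvey}. Later work has dealt with gaps in the spectra of particular kinds of structures: linear orders \cite{GH}, trees \cite{HK}, and Boolean algebras \cite{GHM}. As far as we know, the following problems from the end of \cite{HT} have remained open.

\begin{question}[Harrison-Trainor]
Which sets are Scott spectra, if one assumes only ZFC? Which sets are Scott spectra of computable sentences?
\end{question}

We answer both questions, working in ZFC throughout. The proof has two ingredients. Section \ref{sec:construction} contains a construction of $\Pin_2$ sentences whose spectra can be read off from a set of trees. Section \ref{sec:high} analyzes how an arbitrary sentence comes to have a model of rank $\alpha$, or one of rank $\alpha+1$, at an admissible ordinal $\alpha$. The two match exactly, and they give the following results.

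\subsection{The classification in ZFC}

An ordinal $\alpha$ is \emph{$z$-admissible} if $\alpha>\omega$ and $L_\alpha[z]$ is a model of Kripke--Platek set theory. Let $\Adm(z)$ be the set of countable $z$-admissible ordinals. The symbols $\Sigma_n$ and $\Pi_n$ without superscripts refer to the L\'evy hierarchy. A formula interpreted in $L_\alpha[z]$ may use a constant for $z$, but no other parameters unless we say so.

It is well known that if $\scs(T)$ is unbounded, then for some $z$ it contains $\alpha$ or $\alpha+1$ for every $\alpha\in\Adm(z)$; see \cite[Lemma 3.4]{MonVC}. In \cite{HT}, determinacy serves to make the choice between the two independent of $\alpha$. We show that the choice can always be made by a $\Sigma_3$ sentence, and that every $\Sigma_3$ sentence can occur.

\begin{theorem}\label{thm:main}
A set $S\subseteq\omega_1\setminus\{0\}$ is a Scott spectrum if and only if it is a $\bfS^1_1$ class and either it is bounded below $\omega_1$, or there are a real $z$ and a $\Sigma_3$ sentence $\varphi$ such that for all $\alpha\in\Adm(z)$,
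\begin{equation}\tag{$*$}\label{star}
L_\alpha[z]\models\varphi\ \Longrightarrow\ \alpha+1\in S,
\qquad\quad
L_\alpha[z]\models\neg\varphi\ \Longrightarrow\ \alpha\in S.
\end{equation}
\end{theorem}

\subsection{Spectra of computable sentences}

Theorem \ref{thm:main} comes from a finer result in which the real is fixed in advance. The case $z=\emptyset$ answers the second question.

\begin{theorem}\label{thm:effective}
For a real $z$ and a set $S\subseteq\omega_1\setminus\{0\}$, the following are equivalent.
\begin{enumerate}
\item $S$ is the spectrum of a $z$-computable $\Pin_2$ sentence.
\item $S$ is the spectrum of a $z$-computable sentence of $\Lww$.
\item $S$ is the spectrum of a $\Sigma^1_1(z)$ set of countable structures in a $z$-computable language.
\item $S$ is a $\Sigma^1_1(z)$ class, and there are a $\Pi_1$ sentence $\pi$ and a $\Sigma_3$ sentence $\varphi$ such that for all $\alpha\in\Adm(z)$:
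\begin{enumerate}
\item $\alpha\leq\sup S$ if and only if $L_\alpha[z]\models\pi$;
\item if $\alpha\leq\sup S$, then \eqref{star} holds.
\end{enumerate}
\end{enumerate}
\end{theorem}

Both theorems are proved in Section \ref{sec:classification}. The implication from (3) to (1) removes PD from two further theorems of \cite{HT}.

\begin{corollary}
Every Scott spectrum, and more generally the spectrum of every $\Lww$-pseudo-elementary class, is the spectrum of a $\Pin_2$ sentence.
\end{corollary}

\subsection{Scott heights of computable sentences}

Call $\sup\scs(T)$ the \emph{Scott height} of $T$. Building on work of Sacks and of Marker \cite{Marker}, Harrison-Trainor \cite{HT} showed that the countable Scott heights of computable sentences have supremum $\delta^1_2$. We can say which ordinals they are. Write $\eta^+$ for the least admissible ordinal above $\max(\eta,\omega)$, and $\prec_1$ for $\Sigma_1$-elementary substructure.

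\begin{theorem}\label{thm:height}
A countable ordinal $\eta\geq1$ is the Scott height of a computable sentence if and only if there is no $\delta<\eta^+$ with $L_\delta\prec_1L_{\eta^+}$.
\end{theorem}

The proof is in Section \ref{sec:height}.

\subsection{How much determinacy is needed}

Let $\fA$ be the set of $\alpha\in\Adm(\emptyset)$ such that $L_\alpha$ has a largest cardinal, and let $\fB=\Adm(\emptyset)\setminus\fA$. For a set of ordinals $X$, write $X+1=\{\alpha+1:\alpha\in X\}$.

\begin{theorem}\label{thm:example}
The set $\fB\cup(\fA+1)$ is the spectrum of a computable $\Pin_2$ sentence. The set $\fA\cup(\fB+1)$ is not the spectrum of any computable sentence, and it is a Scott spectrum if and only if $0^\#$ exists.
\end{theorem}

Both sets are $\Sigma^1_1$ classes, and having a largest cardinal is a $\Sigma_3$ property. Thus $\Sigma_3$ cannot be replaced by any other level of the L\'evy hierarchy in Theorem \ref{thm:effective}, nor in Theorem \ref{thm:main} unless $0^\#$ exists. Relativizing the example gives the exact strength of the earlier classification.

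\begin{theorem}\label{thm:sharps}
Each of \ref{H1} and \ref{H2} is equivalent to the statement that $z^\#$ exists for every real $z$.
\end{theorem}

By the theorems of Martin \cite{Martin} and Harrington \cite{Harrington}, they are therefore equivalent to analytic determinacy. In particular both fail in $L$, so a classification in ZFC has to take a different form. Theorems \ref{thm:example} and \ref{thm:sharps} are proved in Section \ref{sec:sharps}.

\section{Preliminaries on Scott Ranks and Admissible Sets}

\subsection{Scott rank}

We follow \cite{AK} for infinitary formulas. Definability by such formulas always means definability without parameters. We compute ranks using the following theorem.

\begin{theorem}[Montalb\'an \cite{MonSR}]\label{thm:mon}
For $\alpha\geq1$, we have $\SR(\mc A)\leq\alpha$ if and only if the automorphism orbit of every tuple of $\mc A$ is $\Sin_\alpha$-definable.
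\end{theorem}

If a $\Sin_\alpha$ formula defines the orbit of $\bar a$, then so does any of its disjuncts that holds of $\bar a$. Hence the definition can be taken to be $\exists\bar y\,\theta(\bar x,\bar y)$, where $\theta$ is $\Pin_\gamma$ for some $\gamma<\alpha$.

The back-and-forth relations compare tuples of equal length in $\mc A$. Fix a listing of the quantifier-free formulas, effective in the language. Put $\bar a\leq_0\bar b$ if the tuples agree on the first $|\bar a|$ formulas. For $\beta\geq1$, put $\bar a\leq_\beta\bar b$ if for all $\gamma<\beta$ and all $\bar d$ there is $\bar c$ with $\bar b\bar d\leq_\gamma\bar a\bar c$. For $\beta\geq1$ these relations decrease with $\beta$, and at limits they are the intersection of the earlier ones. By Karp's theorem \cite[Proposition 15.1]{AK}, for $\beta\geq1$ we have $\bar a\leq_\beta\bar b$ if and only if every $\Pin_\beta$ formula true of $\bar a$ is true of $\bar b$.

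\begin{lemma}\label{lem:bf}
Let $\mc A$ be countable and let $1\leq\beta<\omega_1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $\bar a$ and $\gamma<\omega_1$, the set $\{\bar b:\bar a\leq_\gamma\bar b\}$ is $\Pin_\gamma$-definable.
\item If $\leq_\beta$ and $\leq_{\beta+1}$ coincide, then $\leq_\gamma$ is the orbit equivalence relation for all $\gamma\geq\beta$, and $\SR(\mc A)\leq\beta+1$.
\item If the orbit of $\bar a$ is $\Sin_\beta$-definable, then it is $\{\bar b:\bar a\leq_{\beta+1}\bar b\}$.
\item $\SR(\mc A)\leq\beta$ if and only if $\leq_{\beta+1}$ and $\leq_{\beta+2}$ coincide and, for every $\bar a$, there are $\bar c$ and $\gamma<\beta$ such that $\bar a\bar c\leq_\gamma\bar b\bar d$ always implies $\bar a\leq_{\beta+1}\bar b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for $\gamma=0$. Otherwise, for each $\bar b$ outside the set choose a $\Pin_\gamma$ formula true of $\bar a$ and false of $\bar b$, and take the conjunction.

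(ii) If $\bar a\leq_\beta\bar b$, then for each $\bar d$ there is $\bar c$ with $\bar b\bar d\leq_\beta\bar a\bar c$. Taking $\bar d$ empty shows that $\leq_\beta$ is symmetric. So it is a back-and-forth system, and it relates only automorphic tuples. The orbits are then $\Pin_\beta$-definable by (i).

(iii) A $\Sin_\beta$ formula is $\Pin_{\beta+1}$, so Karp's theorem applies.

(iv) Suppose that $\SR(\mc A)\leq\beta$. The two relations coincide by (iii). Define the orbit of $\bar a$ by $\exists\bar y\,\theta$ with $\theta$ in $\Pin_\gamma$ and $\gamma<\beta$, and let $\bar c$ be a witness. If $\gamma=0$, lengthen $\bar c$ until $\leq_0$ takes account of $\theta$. Then $\bar c$ and $\gamma$ are as required. Conversely, if the condition holds, then by (ii) the orbit of $\bar a$ is $\{\bar b:\exists\bar d\ \bar a\bar c\leq_\gamma\bar b\bar d\}$. This set is $\Sin_{\gamma+1}$-definable by (i).
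\end{proof}

\subsection{Admissible sets}

Our reference is \cite{Barwise}. We include the axiom of infinity in $\KP$. Let $M$ be a countable $\omega$-model of $\KP$ containing $z$. We identify its well-founded part with a transitive set, and call the ordinals in that set \emph{standard}. By the truncation lemma \cite[II.8]{Barwise}, the well-founded part is admissible. Hence the standard ordinals of $M$ form an ordinal $o(M)\in\Adm(z)$. The model $M$ computes $L_\beta[z]$ correctly for $\beta<o(M)$. For $\alpha\leq o(M)$, any $\Sigma_1$ statement about elements of $L_\alpha[z]$ that is true there is also true in $M$.

We need the following standard facts about stability; compare \cite[V.7]{Barwise}.

\begin{lemma}\label{lem:hull}
Let $\alpha$ be $z$-admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta<\alpha$ and $L_\delta[z]\prec_1L_\alpha[z]$, then $\delta$ is $z$-admissible.
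\item If there is no such $\delta$, then each element of $L_\alpha[z]$ is the unique solution in $L_\alpha[z]$ of a $\Sigma_1$ formula.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By elementarity, $\delta$ is a limit ordinal above $\omega$, so only $\Delta_0$ collection needs checking. Suppose that $L_\delta[z]\models\forall x\in u\,\exists y\,\psi$. Then $\exists v\,\forall x\in u\,\exists y\in v\,\psi$ holds in $L_\alpha[z]$, with $v=L_\delta[z]$. So it holds in $L_\delta[z]$.

(ii) Let $H$ be the set of elements that are unique solutions of $\Sigma_1$ formulas. Choosing least witnesses in the canonical well-order shows that $H\prec_1L_\alpha[z]$. By condensation, $H$ collapses to some $L_\delta[z]$ with $\delta\leq\alpha$. The image of $x\in H$ satisfies the definition of $x$ in $L_\delta[z]$, hence in $L_\alpha[z]$, and so equals $x$. Thus $H=L_\delta[z]$, and $\delta=\alpha$ by hypothesis.
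\end{proof}

\subsection{Completeness and compactness}\label{ss:barwise}

We use infinitary propositional formulas, built from variables $v_0,v_1,\ldots$ by negation and disjunction of sets of formulas. The other connectives are abbreviations, and truth assignments are elements of $2^\omega$. For $\alpha\in\Adm(z)$, the Barwise completeness and compactness theorems \cite[III.5]{Barwise} say the following.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The set of valid formulas in $L_\alpha[z]$ is defined over $L_\alpha[z]$ by a $\Sigma_1$ formula that does not depend on $\alpha$.
\item\label{B2} Let $\Gamma\subseteq L_\alpha[z]$ be a set of formulas that is $\Sigma_1$ over $L_\alpha[z]$ with parameters. If every subset of $\Gamma$ belonging to $L_\alpha[z]$ is satisfiable, then so is $\Gamma$.
\end{enumerate}

\section{The Main Construction}\label{sec:construction}

A \emph{tree} is a nonempty set $U\subseteq\omega^{<\omega}$ closed under initial segments. Let $U_n$ be the set of its nodes of length $n$. A node on an infinite path has rank $\infty$, which we regard as greater than every ordinal. For other nodes, $\rk(\sigma)=\sup\{\rk(\tau)+1:\tau\text{ is a child of }\sigma\}$. Put
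\begin{align*}
s_n(U)&=\sup\{\rk(\sigma)+1:\sigma\in U_n,\ \rk(\sigma)<\infty\},\\
\rho(U)&=\min\{\alpha: s_n(U)<\omega\cdot\alpha\text{ for all }n\}.
\end{align*}

\begin{theorem}\label{thm:construction}
For every $\Sigma^1_1(z)$ set $\mc U$ of trees there is a $z$-computable $\Pin_2$ sentence $T$ with $\scs(T)=\{\rho(U):U\in\mc U\}$.
\end{theorem}

\subsection{Overview}

Makkai \cite{Makkai} associated a structure with a tree by placing a group at each level and keeping only the translations and the maps between levels. See also Knight and Millar \cite{KM}, and Ulrich \cite{Ulrich} for a related use of inverse systems of groups. We write down the natural $\Pin_2$ axioms for this structure. They do not in general determine it up to isomorphism, since a model need not contain a coherent sequence with one point at each level. The point is that all of their models nevertheless have the same Scott rank, namely $\rho(U)$. This takes the place of the Fra\"{\i}ss\'e construction of \cite{HT}. In Subsection \ref{ss:orders} we build trees with prescribed values of $\rho$.

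\subsection{The sentence \texorpdfstring{$T$}{T}}

Given a tree $U$, let $G_n$ be the vector space over $\mathbb F_2$ with basis $U_n$. Let $p\colon G_{n+1}\to G_n$ be the linear map sending each node to its parent.

A \emph{$U$-tower} consists of disjoint nonempty sets $X_n$, a free and transitive action of $G_n$ on each $X_n$, and maps $P\colon X_{n+1}\to X_n$ such that
\[P(a+g)=P(a)+p(g).\]
Towers exist, since we may take $X_n$ to be a copy of $G_n$ and $P=p$. We view a tower as a structure on $\bigcup_nX_n$ with unary relations $X_n$ and unary functions $P$ and $f_\sigma$, for $\sigma\in\omega^{<\omega}$. Here $P$ is the identity on $X_0$. If $\sigma\in U_n$ and $a\in X_n$, then $f_\sigma(a)=a+\sigma$, and in all other cases $f_\sigma(a)=a$.

Choose a $\Pi^0_2(z)$ set $E$ of pairs $(U,Y)$, with $U$ a tree and $Y\subseteq\omega$, whose projection is $\mc U$. Add to the language nullary relation symbols $t_\sigma$ and $y_i$. (Unary relations required to hold everywhere or nowhere would do equally well.) For finite $F\subseteq\omega^n$, let $f_F$ be the composition of the $f_\sigma$ with $\sigma\in F$. The sentence $T$ is the conjunction of the following axioms.
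\begin{enumerate}[label=(T\arabic*)]
\item The pair $(\{\sigma:t_\sigma\},\{i:y_i\})$ belongs to $E$.
\item The sets $X_n$ are nonempty and partition the universe.
\item The $f_\sigma$ commute, and $f_\sigma^2$ is the identity. Also, $f_\sigma$ fixes every point outside $X_{|\sigma|}$, and it fixes every point if $t_\sigma$ is false.
\item If $F\subseteq\omega^n$ is finite and nonempty, and $t_\sigma$ holds for all $\sigma\in F$, then $f_F$ has no fixed point in $X_n$.
\item For all $x,x'\in X_n$ there is a finite $F\subseteq\omega^n$ with $f_F(x)=x'$.
\item $P$ is the identity on $X_0$ and maps $X_{n+1}$ into $X_n$. If $|\sigma|=n+1$ and $t_\sigma$ holds, then $P(f_\sigma(x))=f_{\sigma\restriction n}(P(x))$ for all $x\in X_{n+1}$.
\end{enumerate}
Each axiom is a $z$-computable $\Pin_2$ sentence. The models of $T$ are exactly the $U$-towers expanded by truth values coding a pair $(U,Y)\in E$. These truth values do not affect which sets are definable in a given model. So Theorem \ref{thm:construction} follows once we show that every $U$-tower has Scott rank $\rho(U)$.

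\subsection{The Scott rank of a tower}

Fix a $U$-tower $\mc X$. For $\xi$ an ordinal or $\infty$, let $G_n[\xi]$ be the span of the nodes in $U_n$ of rank at least $\xi$. For $k<\omega$, a node of $U_n$ has rank at least $\xi+k$ if and only if it has an extension in $U_{n+k}$ of rank at least $\xi$. Moreover, an intersection of spans of subsets of a basis is the span of the intersection of those subsets. Hence for ordinals $\xi$ and $\beta\geq1$,
\begin{gather}
p^k(G_{n+k}[\xi])=G_n[\xi+k],\label{eq:image}\\
G_n[\omega\beta]=\bigcap_{\gamma<\beta,\ k<\omega}G_n[\omega\gamma+k],\label{eq:limit}\\
G_n[\xi]=G_n[\infty]\iff \xi\geq s_n(U).\label{eq:stable}
\end{gather}

\begin{lemma}\label{lem:definable}
For all $a\in X_n$, $\beta<\omega_1$, and $k<\omega$, the set $a+G_n[\omega\beta]$ is $\Pin_\beta$-definable, and the set $a+G_n[\omega\beta+k]$ is $\Sin_{\beta+1}$-definable.
\end{lemma}

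\begin{proof}
We use induction on $\beta$, for all $n$ and $a$ at once. For $\beta=0$ the first set is $X_n$. For $\beta\geq1$, by \eqref{eq:limit}, its complement in $X_n$ is the union of those sets $b+G_n[\omega\gamma+k]$, with $\gamma<\beta$, that do not contain $a$. There are countably many of them, and each is $\Sin_\beta$-definable by induction. This proves the first claim.

For the second, take any $b\in X_{n+k}$ and let $h\in G_n$ satisfy $P^k(b)+h=a$. By \eqref{eq:image}, the set $a+G_n[\omega\beta+k]$ is the image of $b+G_{n+k}[\omega\beta]$ under $y\mapsto P^k(y)+h$. This map is given by a term, so the image is $\Sin_{\beta+1}$-definable.
\end{proof}

Let $X_{\leq n}=X_0\cup\dots\cup X_n$, a substructure of $\mc X$. Each $g\in G_n$ gives an automorphism $\tau_g$ of $X_{\leq n}$, defined by $\tau_g(a)=a+p^{n-m}(g)$ for $a\in X_m$. This automorphism is its own inverse. If $p^k(h)=g$, then $\tau_h$ extends $\tau_g$.

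\begin{lemma}\label{lem:translate}
If $g\in G_n[\omega\beta]$ and $\bar a$ is a tuple from $X_{\leq n}$, then $\bar a$ and $\tau_g(\bar a)$ satisfy the same $\Sin_\beta$ and $\Pin_\beta$ formulas in $\mc X$.
\end{lemma}

\begin{proof}
For $\beta=0$ this holds because $\tau_g$ is an automorphism of a substructure. Let $\beta\geq1$. Suppose that $\mc X\models\theta(\bar a,\bar b)$, where $\theta$ is $\Pin_\gamma$ and $\gamma<\beta$. Choose $k$ so that $\bar b$ lies in $X_{\leq n+k}$. Since $g\in G_n[\omega\gamma+k]$, by \eqref{eq:image} there is $h\in G_{n+k}[\omega\gamma]$ with $p^k(h)=g$. By induction, $\mc X\models\theta(\tau_g(\bar a),\tau_h(\bar b))$. So every $\Sin_\beta$ formula true of $\bar a$ is true of $\tau_g(\bar a)$. Applying $\tau_g$ again gives the converse.
\end{proof}

\begin{lemma}
$\SR(\mc X)=\rho(U)$.
\end{lemma}

\begin{proof}
We first show that the orbit of $a\in X_n$ is $a+G_n[\infty]$. This set is definable by \eqref{eq:stable} and Lemma \ref{lem:definable}, so it contains the orbit. Conversely, let $g\in G_n[\infty]$. Choose an infinite path through each node in the support of $g$, and for $m\geq n$ let $g_m$ be the sum of the restrictions of these paths to length $m$. Then $\bigcup_m\tau_{g_m}$ is an automorphism of $\mc X$ taking $a$ to $a+g$.

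Let $\alpha=\rho(U)$. Each $s_n(U)$ has the form $\omega\beta+k$ with $\beta<\alpha$. So by \eqref{eq:stable} and Lemma \ref{lem:definable}, the orbit of each element is $\Sin_\alpha$-definable. An arbitrary tuple lies in some $X_{\leq n}$, and so it is $\bar t(a)$ for some terms $\bar t$ and some $a\in X_n$. Its orbit is the image under $\bar t$ of the orbit of $a$, and is also $\Sin_\alpha$-definable. By Theorem \ref{thm:mon}, $\SR(\mc X)\leq\rho(U)$.

Now let $\alpha=\SR(\mc X)$, and fix $n$ and $a\in X_n$. Define the orbit of $a$ by $\exists\bar y\,\theta(x,\bar y)$, where $\theta$ is $\Pin_\beta$ and $\beta<\alpha$. Take a witness $\bar b$ for $a$, lying in $X_{\leq n+k}$ say. Each $g\in G_n[\omega\beta+k]$ is $p^k(h)$ for some $h\in G_{n+k}[\omega\beta]$. Lemma \ref{lem:translate} gives $\mc X\models\theta(a+g,\tau_h(\bar b))$, so $a+g$ is in the orbit of $a$. Thus $G_n[\omega\beta+k]=G_n[\infty]$, and $s_n(U)\leq\omega\beta+k<\omega\alpha$. Hence $\rho(U)\leq\SR(\mc X)$.
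\end{proof}

This proves Theorem \ref{thm:construction}.

\subsection{Trees from linear orders}\label{ss:orders}

Let $(\Lambda,<)$ be a nonempty linear order on a subset of $\omega$, with no greatest element. Let $\vec Q=(Q_n)_{n\in\omega}$ be a sequence of subsets of $\Lambda$, each bounded above, whose union is $\Lambda$. Let $W$ be the longest well-ordered initial segment of $\Lambda$. When computing ranks, we identify the elements of $W$ with ordinals.

For $x\in\Lambda$, let $C_x$ be the set of $y<x$ such that $y$ is the numerically least member of the interval $[y,x)$ of $\Lambda$. These sets have three properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $y<x$, then $C_x$ meets $[y,x)$. Indeed, it contains the numerically least member of this interval.
\item\label{C2} If $y<x$, then only finitely many members of $C_x$ lie below $y$. Indeed, they are all numerically less than $y$.
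\item\label{C3} If $y\in C_x$ and $y<v\leq x$, then $y\in C_v$.
\end{enumerate}
Coherent cofinal sequences of this kind are used in \cite{HT} to imitate the thin trees of \cite{KM}, and part (ii) of the next proposition adapts that argument. For us it is important that the same construction also gives part (iii).

Let $\star$ be a new symbol. The tree $U(\Lambda,\vec Q)$ consists of all sequences $\star^n$, together with all sequences
\[\star^n\,x_0\,x_1\cdots x_k\qquad\text{with }x_0\in Q_n\text{ and }x_{i+1}\in C_{x_i}\text{ for }i<k.\]
We code it as a subtree of $\omega^{<\omega}$ in some fixed computable way. Say that $R\subseteq\Lambda$ \emph{avoids the cut} if $R\cap(u,v)=\emptyset$ for some $u\in W$ and $v\in\Lambda\setminus W$.

\begin{proposition}\label{prop:orders}
Let $U=U(\Lambda,\vec Q)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Lambda$ is well-ordered of type $\omega\cdot\alpha$, then $\rho(U)=\alpha$.
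\end{enumerate}
Suppose instead that $\Lambda$ is ill-founded and that $\alpha=\wfp(\Lambda)$ satisfies $\omega\cdot\alpha=\alpha>0$.
\begin{enumerate}[label=\textup{(\roman*)},start=2]
\item If every $Q_n$ avoids the cut, then $\rho(U)=\alpha$.
\item If some $Q_n\cap W$ is cofinal in $W$, then $\rho(U)=\alpha+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The nodes $\star^n$ have rank $\infty$. By \ref{C1} and induction, a node ending in $x\in W$ has rank $x$. The set $\Lambda\setminus W$ has no least element. So by \ref{C1}, a node ending in $\Lambda\setminus W$ has a child ending there, and hence has rank $\infty$. Define
\[R_0=Q_0,\qquad R_{n+1}=Q_{n+1}\cup\bigcup_{x\in R_n}C_x.\]
Then $R_n$ is the set of elements of $\Lambda$ that end a node of length $n+1$. Therefore $s_0(U)=0$ and
\[s_{n+1}(U)=\sup\{x+1:x\in R_n\cap W\}.\]
In all three cases $W$ has type $\omega\alpha$. Since the $Q_n$ cover $W$, we have $\sup_ns_n(U)=\omega\alpha$. It follows that $\rho(U)=\alpha$ if every $R_n\cap W$ is bounded in $W$, and that $\rho(U)=\alpha+1$ otherwise. This proves (iii). It also proves (i), as each $R_n$ is bounded in $\Lambda$ by induction.

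For (ii), we show by induction that each $R_n$ avoids the cut. Since $W$ has no greatest element and $\Lambda\setminus W$ has no least element, a set avoids the cut as soon as it has finite intersection with some $(u,v)$, where $u\in W$ and $v\notin W$. Also, a union of two sets that avoid the cut avoids the cut. Suppose that $R_n\cap(u,v)=\emptyset$ for such $u$ and $v$, and choose $v'<v$ outside $W$. If $x\in R_n$ and $y\in C_x\cap(u,v')$, then $x>u$, so $x\geq v$, and so $y\in C_v$ by \ref{C3}. By \ref{C2} there are only finitely many such $y$. Hence $\bigcup_{x\in R_n}C_x$ avoids the cut, and so does $R_{n+1}$.
\end{proof}

\section{Scott Ranks at Admissible Ordinals}\label{sec:high}

In this section we prove that (3) implies (4) in Theorem \ref{thm:effective}. We build structures by forcing with $\Sigma_1$ theories, a method familiar from Gandy--Harrington forcing and from Ressayre's saturated models \cite{Ressayre}. For particular kinds of classes, models of rank $\alpha+1$ with $\alpha$ admissible were constructed by Sacks \cite{SacksWS} and by Chan, Harrison-Trainor, and Marks \cite{CHM}. Here we need a dichotomy that applies to every class, and a bound on its logical complexity.

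Let $\mc K$ be a $\Sigma^1_1(z)$ set of countable structures in a $z$-computable language, and let $S=\scs(\mc K)$. Finite structures have Scott rank $1$, and (4) is preserved when $1$ is added to $S$. So we may assume that all members of $\mc K$ have domain $\omega$. The first step is essentially in \cite{HT}.

\begin{lemma}\label{lem:analytic}
$S$ is a $\Sigma^1_1(z)$ class.
\end{lemma}

\begin{proof}
Consider the nonempty linear orders $w$ for which there are $\mc A\in\mc K$ and relations on tuples of $\mc A$, indexed by $w+3$, with two properties. First, the relations satisfy the recursive definition of the back-and-forth relations. Second, the condition of Lemma \ref{lem:bf}(iv) holds at the first of the three added points, and at no point of $w$ above its least element. This is a $\Sigma^1_1(z)$ set of orders. If $w$ is a well-order of type $\beta$, the relations must be the true ones, so $w$ is in the set if and only if $\beta\in S$.
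\end{proof}

\subsection{The sentences \texorpdfstring{$\pi$ and $\varphi$}{pi and phi}}

Fix a $\Pi^0_2(z)$ set $E\subseteq2^\omega$ such that the even bits of each $x\in E$ code the atomic diagram of a structure $\mc A_x$, and $\mc K=\{\mc A_x:x\in E\}$. Let $\varepsilon$ be a $z$-computable propositional formula whose satisfying assignments are the members of $E$.

Let $\alpha\in\Adm(z)$ and $\mathbb A=L_\alpha[z]$. For the rest of this section, $\beta$ and $\gamma$ range over nonzero ordinals below $\alpha$. All of the following definitions over $\mathbb A$ are given by formulas that do not depend on $\alpha$.

Write out the definition of the back-and-forth relations, with conjunctions and disjunctions in place of quantifiers. By $\Sigma_1$ recursion this gives propositional formulas $[\bar a\leq_\beta\bar b]\in\mathbb A$, which are true of $x\in E$ exactly when $\bar a\leq_\beta\bar b$ in $\mc A_x$. Put
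\begin{align*}
\spl(\beta)&=\bigvee_{\bar a,\bar b}\bigl([\bar a\leq_\beta\bar b]\wedge\neg[\bar a\leq_{\beta+1}\bar b]\bigr),\\
\stab(\bar a,\beta,\gamma)&=\bigwedge_{\bar b}\bigl([\bar a\leq_\beta\bar b]\to[\bar a\leq_\gamma\bar b]\bigr)\qquad(\gamma>\beta),\\
\Gamma^*&=\{\varepsilon\}\cup\{\spl(\beta):0<\beta<\alpha\}.
\end{align*}
A \emph{theory} is a set of formulas in $\mathbb A$ that contains $\varepsilon$ and is $\Sigma_1$ over $\mathbb A$ with parameters. A \emph{condition} is a satisfiable theory that includes $\Gamma^*$. We use compactness in the following form, which is immediate from \ref{B2} and $\Sigma_1$ collection.

\begin{enumerate}[label=($\dagger$)]
\item\label{dagger} Let $\Gamma$ be a theory, and let $(\theta_\gamma)$ be a $\Sigma_1$ sequence of formulas indexed by a final segment of $\alpha$. Suppose that on $E$ the later formulas imply the earlier ones. If each $\Gamma\cup\{\theta_\gamma\}$ is satisfiable, then $\Gamma$ together with all the $\theta_\gamma$ is satisfiable.
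\end{enumerate}
This applies to $[\bar a\leq_\gamma\bar b]$ and to $\stab(\bar a,\beta,\gamma)$, viewed as sequences in $\gamma$. By Lemma \ref{lem:bf}(ii), it also applies to $\spl(\gamma)$.

Using a universal $\Sigma_1$ formula, list the theories that include $\Gamma^*$ as $(\Gamma_e)_{e\in\mathbb A}$, so that the relation $\theta\in\Gamma_e$ is $\Sigma_1$. By \ref{B2}, a formula $\theta\in\mathbb A$ is a consequence of $\Gamma_e$ if and only if $\bigwedge u\to\theta$ is valid for some $u\in\mathbb A$ with $u\subseteq\Gamma_e$. By \ref{B1} and $\Sigma_1$ collection, the relation $\Gamma_e\models\theta$ is therefore defined over $\mathbb A$ by a $\Sigma_1$ formula in $e$ and $\theta$, independent of $\alpha$. Using this formula, define
\begin{align*}
\pi:&\quad \Gamma^*\not\models\bot,\\
\varphi:&\quad \exists e\,\exists\bar a\,\Bigl(\Gamma_e\not\models\bot\ \wedge\ \forall\beta\,\exists\gamma>\beta\ \ \Gamma_e\models\neg\stab(\bar a,\beta,\gamma)\Bigr).
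\end{align*}
Then $\pi$ is $\Pi_1$. The part of $\varphi$ in parentheses is $\Pi_2$, so $\varphi$ is $\Sigma_3$.

\begin{lemma}\label{lem:pi}
If $x$ satisfies $\Gamma^*$, then $\SR(\mc A_x)\geq\alpha$. Moreover, $\mathbb A\models\pi$ if and only if $\alpha\leq\sup S$.
\end{lemma}

\begin{proof}
If $x\in E$ and $\SR(\mc A_x)=\beta<\alpha$, then $\spl(\beta+1)$ is false of $x$ by Lemma \ref{lem:bf}(iv). This proves the first claim, and shows that $\pi$ implies $\alpha\leq\sup S$. If $\pi$ fails, then by \ref{dagger} some $\spl(\beta)$ is false of every $x\in E$. Lemma \ref{lem:bf}(ii) then gives $\sup S\leq\beta+1<\alpha$.
\end{proof}

\subsection{Generic structures}

Call a property of conditions \emph{dense} if every condition is included in a condition with that property.

\begin{lemma}\label{lem:generic}
Given a condition $\Gamma$ and countably many dense properties, there is $x\in E$ such that $x$ satisfies $\Gamma$, for each of the properties $x$ satisfies a condition having it, and $\SR(\mc A_x)\in\{\alpha,\alpha+1\}$. Moreover, $\leq_\alpha$ is the orbit equivalence relation of $\mc A_x$.
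\end{lemma}

\begin{proof}
We claim that each of the following properties of a condition $\Delta$ is dense.
\begin{enumerate}[label=(\alph*)]
\item For a given formula $\theta\in\mathbb A$: either $\theta\in\Delta$ or $\neg\theta\in\Delta$.
\item For a given formula $\bigvee\Phi\in\mathbb A$: either $\neg\bigvee\Phi\in\Delta$ or $\Delta$ meets $\Phi$.
\item For given tuples $\bar a,\bar b,\bar d$: either $\neg[\bar a\leq_\beta\bar b]\in\Delta$ for some $\beta$, or there is $\bar c$ such that $[\bar b\bar d\leq_\beta\bar a\bar c]\in\Delta$ for all $\beta$.
\end{enumerate}
For (a) and (b), take an assignment satisfying the given condition and add a suitable formula true of it. For (c), suppose that no extension of $\Delta$ satisfies the second alternative. By \ref{dagger}, for each $\bar c$ there is $\beta$ with $\Delta\models\neg[\bar b\bar d\leq_\beta\bar a\bar c]$. This is a $\Sigma_1$ relation between $\bar c$ and $\beta$, and the tuples $\bar c$ form a set in $\mathbb A$. By $\Sigma_1$ collection and monotonicity, a single $\beta$ works for all $\bar c$. Then $\Delta\models\neg[\bar a\leq_{\beta+1}\bar b]$, and we may add this formula.

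Since $\mathbb A$ is countable, there is an increasing $\omega$-sequence of conditions that starts with $\Gamma$ and meets the given properties and all instances of (a)--(c). Let $\Theta$ be its union, and put $x(i)=1$ if and only if $v_i\in\Theta$. Every finite subset of $\Theta$ is satisfiable. So by (a), $\Theta$ contains exactly one of $\theta$ and $\neg\theta$. By (a) and (b), it contains a disjunction if and only if it contains a disjunct. By induction on formulas, $x$ satisfies $\theta\in\mathbb A$ if and only if $\theta\in\Theta$.

In particular $x$ satisfies $\Gamma^*$, so $x\in E$ and $\SR(\mc A_x)\geq\alpha$. Suppose that $\bar a\leq_\alpha\bar b$ in $\mc A_x$. By (c), for each $\bar d$ there is $\bar c$ with $\bar b\bar d\leq_\alpha\bar a\bar c$. So $\leq_\alpha$ and $\leq_{\alpha+1}$ coincide, and Lemma \ref{lem:bf}(ii) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:phi}
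Suppose that $\mathbb A\models\pi$. If $\mathbb A\models\varphi$ then $\alpha+1\in S$, and if $\mathbb A\models\neg\varphi$ then $\alpha\in S$.
\end{lemma}

\begin{proof}
Suppose that $e$ and $\bar a$ witness $\varphi$. Apply Lemma \ref{lem:generic} to the condition $\Gamma_e$. In the resulting structure $\mc A_x$, for every $\beta$ there is a tuple $\bar b$ outside the orbit of $\bar a$ with $\bar a\leq_\beta\bar b$. By Lemma \ref{lem:bf}(iii), this orbit is not $\Sin_\beta$-definable for any $\beta<\alpha$. As $\alpha$ is a limit, the remark after Theorem \ref{thm:mon} shows that it is not $\Sin_\alpha$-definable. So $\SR(\mc A_x)=\alpha+1$.

Suppose that $\varphi$ fails. Let $\Delta$ be a condition and $\bar a$ a tuple. Since $\Delta=\Gamma_e$ for some $e$, there is $\beta$ such that $\Delta\cup\{\stab(\bar a,\beta,\gamma)\}$ is satisfiable for each $\gamma>\beta$. By \ref{dagger}, adding all these formulas to $\Delta$ gives a condition. So for each $\bar a$ it is a dense property to contain, for some $\beta$, all the formulas $\stab(\bar a,\beta,\gamma)$. Apply Lemma \ref{lem:generic} to $\Gamma^*$ and these properties. In $\mc A_x$, for every $\bar a$ there is $\beta<\alpha$ such that $\bar a\leq_\beta\bar b$ implies $\bar a\leq_\alpha\bar b$. The orbit of $\bar a$ is then $\{\bar b:\bar a\leq_\beta\bar b\}$, which is $\Pin_\beta$-definable. So $\SR(\mc A_x)=\alpha$.
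\end{proof}

Lemmas \ref{lem:analytic}, \ref{lem:pi}, and \ref{lem:phi} together give (4).

\section{Classifying the Spectra}\label{sec:classification}

It remains to realize a set $S$ satisfying (4). A $\Sigma^1_1$ definition of $S$ will usually admit nonstandard ordinals as well as standard ones. We attach a tree to each of them, in such a way that a nonstandard ordinal with well-founded part $\alpha$ yields rank $\alpha+1$ when $L_\alpha[z]\models\varphi$ and rank $\alpha$ otherwise.

\subsection{Reading a \texorpdfstring{$\Sigma_3$}{Sigma 3} sentence at the standard cut}

Let $\varphi$ be $\Sigma_3$. Over $\KP$ we may write it as $\exists x\,\forall y\,\exists w\,\psi(x,y,w)$ with $\psi$ in $\Delta_0$. Let $M$ be a countable $\omega$-model of $\KP$ containing $z$. For $x\in M$, define within $M$ a partial function $F_x$ on the ordinals: $F_x(\beta)$ is the least $\gamma>\beta$, if there is one, such that
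\begin{equation}\label{eq:F}
x\in L_\gamma[z]\quad\text{and}\quad(\forall y\in L_\beta[z])(\exists w\in L_\gamma[z])\ \psi(x,y,w).
\end{equation}
If $F_x(\beta)$ is defined and $\beta'\leq\beta$, then $F_x(\beta')$ is defined and $F_x(\beta')\leq F_x(\beta)$. For an ordinal $b$ of $M$, let
\[Q_{x,b}=\{\gamma<b:\gamma\in\ran F_x\}.\]
This is a set in $M$, because its definition is $\Delta_0$ in $x$, $z$, $b$, and the sequence $(L_\gamma[z])_{\gamma<b}$.

\begin{lemma}\label{lem:cut}
Let $\alpha=o(M)$. Then $L_\alpha[z]\models\varphi$ if and only if, for some $x\in M$, the standard values of $F_x$ are cofinal in $\alpha$.
\end{lemma}

\begin{proof}
For $\beta,\gamma<\alpha$ and $x\in L_\alpha[z]$, statement \eqref{eq:F} is absolute between $L_\alpha[z]$ and $M$. Suppose that $x$ witnesses $\varphi$ in $L_\alpha[z]$. By collection in $L_\alpha[z]$, for each $\beta<\alpha$ the value $F_x(\beta)$ is defined and $\beta<F_x(\beta)<\alpha$. So these values are cofinal.

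Suppose that $\varphi$ fails in $L_\alpha[z]$, and let $x\in M$. If $x\notin L_\alpha[z]$, then $F_x$ has no standard values. Otherwise, there is $y\in L_\alpha[z]$ such that $\psi(x,y,w)$ fails for all $w\in L_\alpha[z]$. If $y\in L_\beta[z]$, then $F_x(\beta)$ is undefined or nonstandard. Let $\beta_0<\alpha$ be the least ordinal at which $F_x$ is undefined or nonstandard. By monotonicity, the standard values of $F_x$ are exactly its values below $\beta_0$. The restriction of $F_x$ to $\beta_0$ is a total function into $\alpha$ that is $\Sigma_1$ over $L_\alpha[z]$ with parameters. Its range is bounded by admissibility.
\end{proof}

\subsection{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
Clearly (1) implies (2). The models of a $z$-computable sentence form a $\Delta^1_1(z)$ set, so (2) implies (3). Section \ref{sec:high} shows that (3) implies (4).

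Assume (4). Let $\mc D$ be a $\Sigma^1_1(z)$ set of linear orders witnessing that $S$ is a $\Sigma^1_1(z)$ class, and let $\eta=\sup S$.

If $\eta<\omega_1$, let $\alpha_0$ be the least $z$-admissible ordinal above $\eta$. By (4a), the $\Sigma_1$ sentence $\neg\pi$ holds in $L_{\alpha_0}[z]$, and it fails in $L_\delta[z]$ for all $z$-admissible $\delta<\alpha_0$. By Lemma \ref{lem:hull}(i), there is no $\delta<\alpha_0$ with $L_\delta[z]\prec_1L_{\alpha_0}[z]$. By Lemma \ref{lem:hull}(ii), there is a $\Sigma_1$ formula $\chi$ whose unique solution in $L_{\alpha_0}[z]$ is $\eta$. If $\eta=\omega_1$, let $\chi(\xi)$ be the formula $\xi\neq\xi$.

Let $\mc U$ be the set of trees $U(\Lambda,\vec Q)$ obtained from some $M$ and $a$ as follows.
\begin{enumerate}[label=(U\arabic*)]
\item $M$ is an $\omega$-model of $\KP$ containing $z$, presented with domain $\omega$, and $a$ is a nonzero ordinal of $M$.
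\item\label{U2} The ordinals of $M$ below $a$ form an order isomorphic to a member of $\mc D$.
\item\label{U3} $M\models(\forall\xi<a)\,\neg\chi(\xi)$.
\item $\Lambda$ is the order of the ordinals of $M$ below $(\omega\cdot a)^M$, and $\vec Q$ lists the sets $\{b\}$ and $Q_{x,b}$ for $x\in M$ and $b\in\Lambda$.
\end{enumerate}
Such $\Lambda$ and $\vec Q$ meet the requirements of Subsection \ref{ss:orders}. The set $\mc U$ is $\Sigma^1_1(z)$, since \ref{U2} is $\Sigma^1_1(z)$, the other clauses are $\Delta^1_1(z)$, and the tree is uniformly arithmetical in $\Lambda$ and $\vec Q$. By Theorem \ref{thm:construction}, it suffices to show that $\{\rho(U):U\in\mc U\}=S$.

Let $a\in S$. If $\eta<\omega_1$, let $M$ be a copy of $L_{\alpha_0}[z]$; then \ref{U3} holds because $a\leq\eta$. If $\eta=\omega_1$, let $M$ be a copy of $L_\alpha[z]$ for any $\alpha\in\Adm(z)$ above $a$. In either case we obtain a tree $U\in\mc U$, and $\rho(U)=a$ by Proposition \ref{prop:orders}(i).

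Conversely, let $U\in\mc U$ be obtained from $M$ and $a$. If $a$ is standard, then $\rho(U)=a$, and $a\in S$ by \ref{U2}. Suppose that $a$ is nonstandard, and let $\alpha=o(M)\in\Adm(z)$. Then $\Lambda$ is ill-founded and $\wfp(\Lambda)=\alpha=\omega\cdot\alpha$.

We claim that $\alpha\leq\eta$. Otherwise $\eta<\omega_1$ and $\alpha\geq\alpha_0$. Then $M\models\chi(\eta)$, as $\chi$ is $\Sigma_1$. Since $\eta$ is standard, it lies below $a$, which contradicts \ref{U3}. So by (4b), \eqref{star} holds at $\alpha$.

Suppose that $L_\alpha[z]\models\varphi$. Take $x$ as in Lemma \ref{lem:cut}, and take any nonstandard $b\in\Lambda$. The standard members of $Q_{x,b}$ are cofinal in $\alpha$. By Proposition \ref{prop:orders}(iii), $\rho(U)=\alpha+1$, which is in $S$.

Suppose that $L_\alpha[z]\models\neg\varphi$. By Lemma \ref{lem:cut}, the standard members of each $Q_{x,b}$ are bounded by some $u<\alpha$. Since $Q_{x,b}$ is a set in $M$, either it has no member above $u$, or it has a least such member, which is nonstandard. In both cases it avoids the cut. Singletons also avoid the cut. By Proposition \ref{prop:orders}(ii), $\rho(U)=\alpha$, which is in $S$.
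\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every sentence of $\Lww$ is $z$-computable for some $z$, so the condition is necessary by Theorem \ref{thm:effective}.

Suppose that $S$ is bounded. For each $a\in S$, Proposition \ref{prop:orders}(i), with the $Q_n$ singletons, gives a tree $U$ with $\rho(U)=a$. A countable set of trees is $\Sigma^1_1(z)$ for some $z$, so Theorem \ref{thm:construction} applies.

Suppose that $S$ is an unbounded $\bfS^1_1$ class and that $z$ and $\varphi$ are as in the statement. Choose $z'\geq_Tz$ such that $S$ is a $\Sigma^1_1(z')$ class. We have $\Adm(z')\subseteq\Adm(z)$, and for $\alpha\in\Adm(z')$ the set $L_\alpha[z]$ is $\Sigma_1$-definable in $L_\alpha[z']$, uniformly in $\alpha$. The relativization
\[\exists x\,\bigl(x\in L[z]\wedge\forall y\,(y\in L[z]\to\exists w\,(w\in L[z]\wedge\psi))\bigr)\]
of $\varphi$ is therefore again $\Sigma_3$. So (4) of Theorem \ref{thm:effective} holds for $z'$, with $\pi$ a tautology.
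\end{proof}

\section{Scott Heights}\label{sec:height}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Suppose that $\eta$ is the Scott height of a computable sentence, and take $\pi$ from Theorem \ref{thm:effective}. If $\delta<\eta^+$ and $L_\delta\prec_1L_{\eta^+}$, then $\delta\in\Adm(\emptyset)$ by Lemma \ref{lem:hull}(i), and so $\delta\leq\eta$. Then $\pi$ holds in $L_\delta$ and fails in $L_{\eta^+}$, which contradicts elementarity.

Conversely, suppose that there is no such $\delta$. By Lemma \ref{lem:hull}(ii), some $\Sigma_1$ formula $\chi$ has $\eta$ as its unique solution in $L_{\eta^+}$. We check (4) of Theorem \ref{thm:effective} for $S=[1,\eta]$.

A nonzero ordinal $a$ is in $S$ if and only if it is a standard ordinal of a countable $\omega$-model $M$ of $\KP$ with $M\models(\forall\xi<a)\,\neg\chi(\xi)$. Indeed, if $a\leq\eta$ we may take $M=L_{\eta^+}$. If $a>\eta$ is standard in $M$, then $o(M)\geq\eta^+$ and so $M\models\chi(\eta)$. Thus $S$ is a $\Sigma^1_1$ class. Let $\pi$ be $\neg\exists\xi\,\chi(\xi)$. By upward persistence of $\chi$ and uniqueness of its solution in $L_{\eta^+}$, an admissible set $L_\alpha$ satisfies $\pi$ if and only if $\alpha\leq\eta$. Finally, take $\varphi$ to be a contradiction.
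\end{proof}

\section{Scott Spectra and Sharps}\label{sec:sharps}

Sharps are obtained from the behaviour of the $y$-admissible ordinals in \cite{Harrington}, and Montalb\'an \cite{MonHyp} proved a reversal of this kind for a statement about analytic equivalence relations. Our argument uses the following standard facts; see \cite[Chapter 18]{Jech}, whose proofs relativize.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} (Silver) If $z^\#$ exists, then $\omega_1$ is inaccessible in $L[z]$, the set $I_z$ of countable Silver indiscernibles for $L[z]$ is a club, and $L_\alpha[z]\prec L[z]$ for $\alpha\in I_z$.
\item\label{S2} (Jensen) If $z^\#$ does not exist, then $L[z]$ computes the successor of every singular cardinal correctly.
\end{enumerate}
We also use the well-known fact that $\Adm(z^\#)\subseteq I_z$. To see it, let $\alpha\in\Adm(z^\#)$ and let $\beta<\alpha$ be a limit ordinal. The Ehrenfeucht--Mostowski model of $z^\#$ generated by $\beta$ indiscernibles has a copy in $L_\alpha[z^\#]$. Its ordinals are well-ordered, so their order type is less than $\alpha$. That order type is the $\beta$th indiscernible. Hence $\alpha$ is a limit of indiscernibles.

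\subsection{Largest cardinals}

By ``there is a largest cardinal'' we mean the $\Sigma_3$ sentence saying that there is an ordinal into which every ordinal injects. Let $\fA_z$ be the set of $\alpha\in\Adm(z)$ such that $L_\alpha[z]$ satisfies this sentence, and let $\fB_z=\Adm(z)\setminus\fA_z$.

Both sets are $\Sigma^1_1(z)$ classes. This is witnessed by the orders of the ordinals of countable $\omega$-models of $\KP+V=L[z]$ that contain $z$ and satisfy the sentence or its negation. It follows that $\fB_z\cup(\fA_z+1)$ and $\fA_z\cup(\fB_z+1)$ are also $\Sigma^1_1(z)$ classes. By Theorem \ref{thm:effective},
\begin{equation}\label{eq:good}
\fB_z\cup(\fA_z+1)\text{ is the spectrum of a $z$-computable $\Pin_2$ sentence.}
\end{equation}

\begin{lemma}\label{lem:covering}
Suppose that $y\geq_Tz$, that $\varphi$ is $\Sigma_3$, and that for all $\alpha\in\Adm(y)$ we have $L_\alpha[y]\models\varphi$ if and only if $\alpha\in\fB_z$. Then $y\notin L[z]$ and $z^\#$ exists.
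\end{lemma}

\begin{proof}
The assertion that $\varphi$ holds if and only if $L[z]$ has no largest cardinal is a single first-order sentence about $y$. It is true in $L_\alpha[y]$ for every countable $y$-admissible $\alpha$. By the L\"owenheim--Skolem theorem and condensation, it is true in $L_\mu[y]$ for every $y$-admissible $\mu$. This includes every uncountable cardinal $\mu$ of $L[y]$, and for these $\mu$ we also have $L_\mu[y]\prec_1L[y]$.

Let $\lambda=\aleph_{\omega^2}$. Then $L_\lambda[z]$ has no largest cardinal, so $L_\lambda[y]\models\varphi$. Choose a singular cardinal $\kappa<\lambda$ such that $L_\kappa[y]$ contains a witness for the leading quantifier of $\varphi$. Let $\mu<\lambda$ be the cardinal successor of $\kappa$ in $L[y]$. Since $L_\mu[y]\prec_1L_\lambda[y]$, the $\Pi_2$ statement about this witness remains true in $L_\mu[y]$. So $L_\mu[y]\models\varphi$, and hence $L_\mu[z]$ has no largest cardinal.

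Let $\nu\leq\mu$ be the cardinal successor of $\kappa$ in $L[z]$. Then $\kappa$ is the largest cardinal of $L_\nu[z]$, so $\nu<\mu$. Therefore $L[y]\neq L[z]$, and $z^\#$ exists by \ref{S2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The first claim is \eqref{eq:good} with $z=\emptyset$. Let $S=\fA\cup(\fB+1)$. Suppose that $S$ is the spectrum of a $y$-computable sentence, and take $\varphi$ from Theorem \ref{thm:effective}. For $\alpha\in\Adm(y)$, we have $\alpha+1\in S$ only if $\alpha\in\fB$, and $\alpha\in S$ only if $\alpha\in\fA$. So Lemma \ref{lem:covering} applies with $z=\emptyset$. It shows that $y$ is not computable and that $0^\#$ exists.

Conversely, suppose that $0^\#$ exists. Then $\Adm(0^\#)\subseteq I_\emptyset\subseteq\fB$ by \ref{S1}. So $S$ satisfies the condition of Theorem \ref{thm:main} with $z=0^\#$ and $\varphi$ a tautology.
\end{proof}

\subsection{The strength of the earlier classification}

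We first restate \ref{H2}. The arguments for the next lemma are essentially those of \cite{HT}.

\begin{lemma}\label{lem:forms}
A set $S$ has one of the three forms in \ref{H2} if and only if it is a $\bfS^1_1$ class that is bounded, or includes $\Adm(y)$ for some $y$, or includes $\Adm(y)+1$ for some $y$.
\end{lemma}

\begin{proof}
Let $\mc C$ be $\Sigma^1_1(y)$. A well-order has type in $\wfp(\mc C)$ if and only if it is isomorphic to an initial segment $J$ of some $\Lambda\in\mc C$ such that $\Lambda\setminus J$ has no least element. It has type in $\wfc(\mc C)$ if and only if it is isomorphic to a member of $\mc C$, or to $J+1$ for such a segment $J\neq\Lambda$. So all three sets are $\Sigma^1_1(y)$ classes.

Suppose that they are unbounded, and let $\alpha\in\Adm(y)$. By Sacks's theorem \cite{SacksAdm}, there is $x\geq_Ty$ with $\omega_1^x=\alpha$. The orders in $\mc C$ that have a copy of every $x$-computable well-order as an initial segment form a nonempty $\Sigma^1_1(x)$ set. By the Gandy basis theorem \cite[Chapter III]{SacksHRT}, this set has a member $\Lambda$ with $\omega_1^{x\oplus\Lambda}=\alpha$. Then $\Lambda$ is ill-founded and $\wfp(\Lambda)=\alpha$. So $\Adm(y)\subseteq\wfp(\mc C)$ and $\Adm(y)+1\subseteq\wfc(\mc C)$.

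For the converse, let $\mc D$ witness that $S$ is a $\bfS^1_1$ class. If $S$ is bounded, let $\mc C$ be the Borel set of well-orders with type in $S$. Otherwise, let $\mc C$ consist of the members of $\mc D$ that are isomorphic to a nonzero ordinal of a countable $\omega$-model of $\KP$ containing $y$. The well-orders in $\mc C$ have exactly the types in $S$, and the other members have well-founded part in $\Adm(y)$. So $S=\wfp(\mc C)$ if $\Adm(y)\subseteq S$, and $S=\wfc(\mc C)$ if $\Adm(y)+1\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharps}]
Suppose that every real has a sharp. Bounded sets are covered by Theorem \ref{thm:main} and Lemma \ref{lem:forms}. Let $S$ be an unbounded $\Sigma^1_1(z)$ class, and let $S^-=\{\alpha>0:\alpha+1\in S\}$, which is also a $\Sigma^1_1(z)$ class. By Lemma \ref{lem:forms}, both \ref{H1} and \ref{H2} follow if we show that these are equivalent:
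\begin{enumerate}[label=(\roman*)]
\item $S$ is a Scott spectrum;
\item $S$ or $S^-$ is stationary;
\item $S$ or $S^-$ includes $\Adm(y)$ for some $y$.
\end{enumerate}
By Theorem \ref{thm:main}, (iii) implies (i). By the same theorem, (i) implies that $S\cup S^-$ includes some $\Adm(y)$. That set contains a club, so (ii) follows.

Assume (ii), and let $S'\in\{S,S^-\}$ be stationary. Let $\mc D$ witness that $S'$ is a $\Sigma^1_1(z)$ class. For infinite countable $\alpha$ there are $\mathrm{Col}(\omega,\alpha)$-generic filters over $L[z]$ below every condition, by \ref{S1}. By $\Sigma^1_1$ absoluteness, $\alpha\in S'$ if and only if, in $L[z]$, this forcing forces that $\mc D$ has a member of order type $\alpha$. This is a statement in $L[z]$ about $\alpha$ and $z$, so it has the same truth value for all $\alpha\in I_z$. Since $S'$ meets the club $I_z$, we get $\Adm(z^\#)\subseteq I_z\subseteq S'$. This is (iii).

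Now suppose that $z^\#$ does not exist. For any real $y$, apply Lemma \ref{lem:covering} to $y\oplus z$, first with $\varphi$ a tautology and then with $\varphi$ a contradiction. It shows that both $\fA_z$ and $\fB_z$ meet $\Adm(y\oplus z)$, and hence meet $\Adm(y)$.

It follows that $\fB_z\cup(\fA_z+1)$ includes neither $\Adm(y)$ nor $\Adm(y)+1$, for any $y$. It is an unbounded Scott spectrum by \eqref{eq:good}. So \ref{H2} fails, by Lemma \ref{lem:forms}.

Finally, $\fA_z\cup\fB_z$ contains a club, so one of $\fA_z$ and $\fB_z$ is a stationary $\bfS^1_1$ class. This class contains no successor ordinal, and it does not include $\Adm(y)$ for any $y$. By Theorem \ref{thm:main} it is not a Scott spectrum. So \ref{H1} fails.
\end{proof}

\section{Open Questions}

A third problem from \cite{HT} is not addressed by our methods. Axioms (T2) and (T5) use infinite disjunctions in an essential way, and we have no control over the Scott ranks of elementary extensions of a tower.

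\begin{openquestion}[Harrison-Trainor]
Which sets are the Scott spectra of first-order theories?
\end{openquestion}

Scott complexity, in the sense of Alvir, Greenberg, Harrison-Trainor, and Turetsky \cite{AGHT}, is a finer invariant than Scott rank. It divides the two alternatives at an admissible ordinal into several.

\begin{openquestion}
Is there an analogue of Theorem \ref{thm:effective} for the set of Scott complexities of the models of a sentence?
\end{openquestion}

\end{document}
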